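\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{\textup{\roman{enumi})}}

\title{Uniqueness and symmetry breaking of highest waves\\
in a class of negative-order dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the even, single-crested, zero-mean highest periodic waves of
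\[
u_t+(|\mathrm D|^{-\alpha}u+n(u))_x=0
\]
for all $\alpha\in(0,1)$, where $n(u)$ is $|u|^p$ or $u|u|^{p-1}$ and $p>1$ is any real
number. Hildrum and Xue proved that such a wave exists. For $|u|^p$ we show that it is
unique. For $u|u|^{p-1}$ there are countably infinitely many. Exactly one is antisymmetric
and doubly cusped. The others have a cusped crest and a smooth trough, and they form a
sequence converging to the antisymmetric wave. This disproves a conjecture of Hildrum and
Xue for every $\alpha$ and $p$. The main step is a nodal-domain argument, valid also at a
cusp, which shows that a normalised profile is determined by its maximum and its minimum.
\end{abstract}

\section{Introduction}

\subsection{Main result}

We study periodic travelling waves of
\begin{equation}\label{eq:evol}
u_t+(|\mathrm D|^{-\alpha}u+n(u))_x=0,\qquad 0<\alpha<1,
\end{equation}
on $\T=\R/2\pi\mathbb Z$. The operator $L=|\mathrm D|^{-\alpha}$ multiplies
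$\mathrm e^{\mathrm ikx}$ by $|k|^{-\alpha}$ for $k\ne0$ and annihilates constants, and
\[
n(x)=|x|^p\quad\text{(abs)}\qquad\text{or}\qquad n(x)=x|x|^{p-1}\quad\text{(sgn)},
\qquad p>1 .
\]
By a \emph{wave} we mean a pair $(\varphi,c)$ with $c>0$ and
$L\varphi=c\varphi-n(\varphi)+\text{const}$, where $\varphi\in C(\T)$ is nonconstant, even,
of zero mean, and nondecreasing on $(-\pi,0)$. It is \emph{highest} if $\varphi(0)$ equals
\[
\mu=(c/p)^{1/(p-1)},
\]
and \emph{antisymmetric} if $\varphi(\cdot+\pi)=-\varphi$.

The main theorem of Hildrum and Xue \cite{HX} provides one highest wave for each $\alpha$
and $p$. It satisfies $\mu-\varphi(x)\asymp|x|^\alpha$ near $0$ and is antisymmetric in
case (sgn). We determine all highest waves. Put
\[
\gamma=\bigl(2\Gamma(\alpha)\cos\tfrac{\pi\alpha}2\bigr)^{-1},\qquad
B=\mathrm B(\alpha,\alpha)=\Gamma(\alpha)^2/\Gamma(2\alpha).
\]

\begin{theorem}[Classification]\label{thm:main}
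Let $\alpha\in(0,1)$ and $p>1$. Every wave satisfies $0<\varphi(0)\le\mu$, and the following
holds.
\begin{enumerate}
\item In case \textup{(abs)} there is, for each $h\in(0,1]$, exactly one wave with
$\varphi(0)=h\mu$, and it depends continuously on $h$. In particular, the highest wave and
its speed are unique.
\item In case \textup{(sgn)} there is, for each $h\in(0,1]$, exactly one wave with
$\varphi(0)=-\varphi(\pi)=h\mu$, and it is antisymmetric. For $h=1$ we denote it by
$(\varphi_*,c_*)$.
\item In case \textup{(sgn)} the highest waves other than $(\varphi_*,c_*)$ form an infinite
sequence $(\varphi_j,c_j)_{j\ge1}$, with
\[
0>\frac{\varphi_1(\pi)}{\varphi_1(0)}>\frac{\varphi_2(\pi)}{\varphi_2(0)}>\dots>-1
\qquad\text{and}\qquad(\varphi_j,c_j)\to(\varphi_*,c_*)\ \text{ in }C(\T)\times\R .
\]
Each $\varphi_j$ is smooth around its trough.
\end{enumerate}
Every highest wave belongs to $C^\alpha(\T)$ and satisfies
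\[
\lim_{x\to0}\frac{\mu-\varphi(x)}{|x|^\alpha}=\frac{\gamma B\mu}{(p-1)c}.
\]
\end{theorem}

\begin{remark}
We write $F\lesssim G$ if $F\le CG$ for a constant $C$, and $F\asymp G$ if
$F\lesssim G\lesssim F$. The mean of a periodic function $v$ is $\bar v$.
\end{remark}

\subsection{Background}

Ehrnstr\"om and Wahl\'en \cite{EW} obtained the highest cusped wave of the Whitham equation
by global bifurcation. Their method was carried over to homogeneous symbols by Bruell and
Dhara \cite{BD} for $\alpha>1$, and in \cite{HX} for $\alpha\in(0,1)$ and nonsmooth
nonlinearities. Computer-assisted constructions are due to Enciso, G\'omez-Serrano and
Vergara \cite{EGV}, who found a convex and locally unique highest Whitham wave, and to Dahne
\cite{Dahne}, who found a highest wave of \eqref{eq:evol} with precise crest asymptotics for
quadratic $n$ and all $\alpha\in(0,1)$. Dahne remarks that his wave is not known to be that
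of \cite{HX}. The cusp constant of an arbitrary highest Whitham wave was determined by
Ehrnstr\"om, M\ae hlen and Varholm \cite{EMV}. Lien \cite{Lien} extended this to Whitham-type
kernels with $\alpha\in[0.35,1)$ and to all derivatives.

These works do not determine how many highest waves \eqref{eq:evol} has for
$\alpha\in(0,1)$. In case (sgn) antisymmetry is built into the construction of \cite{HX}. At
the end of their Section~3, Hildrum and Xue conjecture that each of the conditions
$\varphi(0)=\mu$ and $\varphi(\pi)=-\mu$ implies the other and forces antisymmetry. By
Theorem~\ref{thm:main}\,iii) this is false for all $\alpha$ and $p$. By part~ii), the two
conditions together do force antisymmetry.

\subsection{Contributions}

We first remove the condition on the mean. With $v=\varphi/\mu$ and $\lambda=1/c$ the steady
equation becomes
\begin{equation}\label{eq:steady}
f(v)=\lambda Lv+\text{const},\qquad f(v)=v-n(v)/p .
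\end{equation}
A \emph{profile} is a solution $(v,\lambda)$ with $\lambda>0$ and with $v\in C(\T)$
nonconstant, even, and nonincreasing on $(0,\pi)$. Waves correspond exactly to profiles with
$\bar v=0$. Let $I=\{f'\ge0\}$. This is $(-\infty,1]$ in case (abs) and $[-1,1]$ in case (sgn).

\begin{theorem}[Crest and trough determine the profile]\label{thm:profiles}
Every profile takes its values in $I$. For all $t<h$ in $I$ there is exactly one profile
$(v,\lambda)$ with $v(0)=h$ and $v(\pi)=t$. It depends continuously on $(h,t)$ in
$C(\T)\times\R$.
\end{theorem}

We use several known ideas.
\begin{enumerate}
\item Nodal domains of the Caffarelli--Silvestre extension \cite{CS} were used for uniqueness
problems by Frank and Lenzmann \cite{FL}. We apply them to the difference of two profiles,
together with the sliding method \cite{BN}. At a cusp the linearised potential is critically
singular. We regularise it by a one-dimensional form of the Hamiltonian monotonicity argument
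of \cite{CSi,FLS}.
\item The cusp constant is needed for all $\alpha\in(0,1)$. We obtain it from an energy
identity in the variable $\log x$, which plays the role of the monotonicity formula
in \cite{VW}.
\item Unbounded Morse indices near a highest wave are a known source of bifurcation points for
water waves \cite{Plot,BDT}. Here we compare a highest profile with its reflection and show
that every change of a suitable index produces a profile of zero mean.
\end{enumerate}

\subsection{Outline of the analysis}

Section~\ref{sec:op} collects properties of $L$ and its extension. Section~\ref{sec:apriori}
treats existence and regularity of profiles, and Section~\ref{sec:unique} proves
Theorem~\ref{thm:profiles}. It then remains to locate the zeros of $t\mapsto\bar v$ for fixed
$h$, which is done in Section~\ref{sec:global}. This function is strictly increasing in case
(abs). In case (sgn) with $h=1$, its zeros are isolated and accumulate at $t=-1$.

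\section{Properties of $|\mathrm D|^{-\alpha}$ and its extension}\label{sec:op}

\subsection{Representations}

On $\T$ the operator $L$ is convolution with an even kernel $K$, which is smooth away from $0$
and differs from $\gamma|x|^{\alpha-1}$ by a smooth function near $0$. It maps $L^\infty$ into
$C^\alpha$ and raises local H\"older--Zygmund regularity by $\alpha$; see
\cite[Section~2]{HX}.

Let $R(x,y)=\gamma(x^2+y^2)^{(\alpha-1)/2}$. For an even function $e$ on $\R$ with
$|e(z)|\lesssim1+|z|^\alpha$, put
\[
\E e(x,y)=\int_0^\infty\bigl(R(x-z,y)+R(x+z,y)-2R(z,0)\bigr)e(z)\dd z,\qquad y\ge0 .
\]
The bracket is $O(z^{\alpha-3})$ as $z\to\infty$. The function $X=\E e$ is continuous, even in
$x$, and zero at the origin. In $y>0$ it is real-analytic and solves
\[
X_{xx}+X_{yy}+(1-\alpha)y^{-1}X_y=0 .
\]
The words \emph{harmonic} and \emph{superharmonic} will refer to this equation. The trace is
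\begin{equation}\label{eq:L0}
L_0e(x):=\E e(x,0)=\gamma|x|^\alpha\int_0^\infty\Phi(s)e(sx)\dd s,
\end{equation}
where $\Phi(s)=|1-s|^{\alpha-1}+(1+s)^{\alpha-1}-2s^{\alpha-1}$. The function
$P=R(\cdot,0)-R(\cdot,1)$ is positive and integrable, and
$\E e(x,0)-\E e(x,y)=y^\alpha\int_\R P(s)e(x-ys)\dd s$. With $\kappa=1/\int P$, define the
\emph{flux}
\[
\N X(x)=\kappa\lim_{y\searrow0}y^{-\alpha}\bigl(X(x,0)-X(x,y)\bigr).
\]
Then $\N\E e=e$ at points of continuity of $e$. If $e$ is periodic and of bounded variation,
then also $\N\partial_x\E e=e'$ on open intervals where $e$ is $C^1$. The flux is nonpositive
at a local minimum on $y=0$.

Let $H_s$ be the heat semigroup on $\R$. Writing $R$ as a superposition of Gaussians gives,
for bounded $e$,
\[
\E e(x,y)=\frac1{\Gamma(\alpha/2)}\int_0^\infty
\bigl(\mathrm e^{-y^2/4s}H_se(x)-H_se(0)\bigr)s^{\alpha/2-1}\dd s .
\]
For $2\ell$-periodic $e$ it follows that
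\begin{equation}\label{eq:far}
L_0e=Le-Le(0)\qquad\text{and}\qquad\E e=-\bar e\,y^\alpha/\kappa+O(\ell^\alpha\|e\|_\infty).
\end{equation}
If $e$ is also continuous and of bounded variation, then
\begin{equation}\label{eq:der}
\partial_x\E e(x,y)=\int_0^\ell k_y(x,z)\dd e(z),\qquad
k_y=\frac1{\Gamma(\alpha/2)}\int_0^\infty\mathrm e^{-y^2/4s}G_s\,s^{\alpha/2-1}\dd s>0,
\end{equation}
where $G_s$ is the Dirichlet heat kernel of $(0,\ell)$. For $\ell=\pi$ write
$k(x,z)=k_0(x,z)=K(x-z)-K(x+z)$. The behaviour of $G_s$ for large $s$ and of $K$ near $0$ gives
\begin{equation}\label{eq:k}
k(x,z)\gtrsim\sin x\sin z,\qquad
k(x,z)\gtrsim x^{\alpha-1}\quad\text{for small $x$ and $z\asymp x$.}
\end{equation}

\subsection{Boundary behaviour and the Mellin symbol}

The facts in the next lemma are standard; see for instance \cite{CSi} for the first.

\begin{lemma}\label{lem:hopf}
\textup{i)} Let $X\ge0$ be continuous on a closed upper half-disc centred at $(x_0,0)$ and
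harmonic inside. If $X(x_0,0)=\N X(x_0)=0$, then $X\equiv0$.

\textup{ii)} If $\E e$ vanishes on a segment of the line $x=0$, or if $e$ and $L_0e$ both
vanish on an interval, then $\E e\equiv0$.
\end{lemma}

\begin{proof}
i) Otherwise $X>0$ inside. The function
$y^\alpha\bigl(\rho^2/4-(x-x_0)^2+y^2/(2+\alpha)\bigr)$ is harmonic, and it is nonpositive near
the ends of the semicircle of radius $\rho$. For small $\rho$, a small multiple of it therefore
lies below $X$ on the boundary of that half-disc, and hence inside. So $\N X(x_0)<0$.

ii) In the first case the Cauchy data of $\E e$ vanish on the segment. In the second,
$\E e=\sum_ja_j(x)y^{2j}$ near the interval, with $a_0=0$ and
$a_j''+(2j+2)(2j+2-\alpha)a_{j+1}=0$.
\end{proof}

\begin{lemma}\label{lem:mellin}
Let $m(\zeta)=\int_0^\infty\Phi(s)s^\zeta\dd s$ for $-\alpha<\Re\zeta<2-\alpha$. Then
$m(\alpha)=B/2$, and $\xi\Im m(\alpha+\mathrm i\xi)>0$ for real $\xi\ne0$.
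\end{lemma}

\begin{proof}
The value $m(\alpha)$ is computed in \cite[Lemma~2.1]{EMV}. Put $z=\zeta+\frac{1+\alpha}2$. The
formula for the Riesz potential of $|x|^\zeta$, continued analytically in $\zeta$, reads
\[
\gamma m(\zeta)=2^{-\alpha}
\frac{\Gamma(\frac{1-\alpha}4+\frac z2)\Gamma(\frac{1-\alpha}4-\frac z2)}
{\Gamma(\frac{1+\alpha}4+\frac z2)\Gamma(\frac{1+\alpha}4-\frac z2)}
=C\prod_{j\ge0}\frac{1-z^2/b_j^2}{1-z^2/a_j^2},
\]
with $C>0$, $a_j=2j+\frac{1-\alpha}2$ and $b_j=a_j+\alpha$. For $\zeta=\alpha+\mathrm i\xi$ with
$\xi>0$ we have $\Im z^2>0$. The argument of the product is then the total angle under which the
disjoint intervals $[a_j^2,b_j^2]$ are seen from $z^2$, and this lies in $(0,\pi)$. Complex
conjugation covers $\xi<0$.
\end{proof}

\section{A priori properties of travelling-wave solutions}\label{sec:apriori}

\begin{lemma}\label{lem:reg}
A profile is strictly decreasing on $[0,\pi]$ and has values in $I$. It is $C^{1,\beta}$, for
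some $\beta>0$, wherever $f'(v)>0$, and smooth wherever in addition $v\ne0$. On $(0,\pi)$ the
function $w=-v'$ satisfies $w\gtrsim\sin x$ and
\begin{equation}\label{eq:w}
f'(v)w=\lambda\int_0^\pi k(\cdot,z)w(z)\dd z,\qquad
\lambda\int_0^\pi w\sin x\dd x=\int_0^\pi f'(v)w\sin x\dd x .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:der}, $f(v)$ is strictly decreasing on $[0,\pi]$. Hence so is $v$, and $f$ is
increasing on the range of $v$. Where $f'>0$, the inverse of $f$ is $C^{1,\beta}$, and it is
smooth away from $0$. The regularity follows by iterating
$v=f^{-1}(\lambda Lv+\text{const})$. Differentiating \eqref{eq:steady} gives the first
identity. Testing that with $\sin x$ gives the second, and \eqref{eq:k} gives the lower bound.
\end{proof}

The interior estimates obtained by this iteration do not use monotonicity. They depend only on
bounds for $\lambda$ and $\|v\|_\infty$ and on local lower bounds for $f'(v)$, and for $|v|$ in
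the case of higher derivatives.

\begin{lemma}\label{lem:exist}
For all $t<h$ in $I$ there is a profile with $v(0)=h$ and $v(\pi)=t$. The profiles for which
$(h,t)$ lies in a compact subset of $\{(h,t)\in I^2:t<h\}$ form a compact subset of
$C(\T)\times(0,\infty)$.
\end{lemma}

\begin{proof}
Consider the closed convex set of even $v\in C(\T)$ that are nonincreasing on $[0,\pi]$ with end
values $h$ and $t$. For $0<\epsilon<1$ define $\tilde v$ in this set by
$f(\tilde v)=\lambda(Lv+\epsilon\cos x)+C$, where $\lambda>0$ and $C$ are fixed by the end
values. The map $v\mapsto\tilde v$ is continuous and compact, so it has a fixed point by
Schauder's theorem.

At a fixed point, testing with $\cos x$ and integrating by parts gives
$\lambda\le\max_{[t,h]}f'$. We also have $f(h)-f(t)\lesssim\lambda$, and $f(v)$ is bounded in
$C^\alpha$. These bounds are independent of $\epsilon$ and hold also for $\epsilon=0$. Both
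claims follow from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proposition}[The cusp]\label{prop:cusp}
Let $v$ be a profile with $v(0)=1$, and put $u=1-v$. As $x\searrow0$,
\[
w(x)\asymp x^{\alpha-1}\qquad\text{and}\qquad\frac{(p-1)u(x)}{\lambda\gamma x^\alpha}\to B,
\]
uniformly for $v(\pi)$ in compact subsets of $I\setminus\{1\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: two-sided bounds} (compare \cite{EW,HX}). For small $x$ we have $f'(v)\asymp u$
and
\begin{equation}\label{eq:u}
\tfrac{p-1}2u^2(1+O(u))=f(1)-f(v)=\lambda L_0u .
\end{equation}
By \eqref{eq:k} and \eqref{eq:w}, $u(x)w(z)\gtrsim x^{\alpha-1}(u(x)-u(x/2))$ for
$z\in(x/2,x)$. Integration in $z$ gives $u(x)\gtrsim x^\alpha$.

Next let $M=\sup_{z\ge\delta}u(z)/z^\alpha$. For $\delta\le x\le\pi$, monotonicity gives
$u(sx)\le Mx^\alpha\max\{1,s^\alpha\}$. So \eqref{eq:L0} and \eqref{eq:u} yield
$M^2\lesssim M+1$, uniformly in $\delta$. Thus $u\asymp x^\alpha$.

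The rescaled functions $\rho^{-\alpha}u(\rho\,\cdot)$ are $O(|x|^\alpha)$ on $\R$ and of size
one on $[\frac12,4]$. There they solve a rescaled version of \eqref{eq:u} whose left-hand side
has a uniformly smooth inverse. The interior estimates therefore give
\begin{equation}\label{eq:scaled}
|u'(x)|\lesssim x^{\alpha-1},\qquad|u''(x)|\lesssim x^{\alpha-2}\qquad\text{for small }x .
\end{equation}
For a large fixed $N$, \eqref{eq:k} and \eqref{eq:w} give
$u(x)w(x)\gtrsim x^{\alpha-1}(u(Nx)-u(x))\gtrsim x^{2\alpha-1}$. Hence $w\asymp x^{\alpha-1}$.

\emph{Step 2: the limit.} Take a sequence of profiles as in the statement and $x_j\to0$, and
evaluate the quotient at $x_j\mathrm e^\tau$. A subsequence converges locally uniformly to a
Lipschitz function $U\asymp1$ on $\R$ with
\[
U^2=\mathcal KU,\qquad\mathcal KU(\tau)=2\int_0^\infty\Phi(s)s^\alpha U(\tau+\log s)\dd s .
\]
It suffices to show that $U\equiv B$. The convolution operator $\mathcal K$ has an integrable,
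exponentially decaying kernel and the symbol $2m(\alpha+\mathrm i\xi)$.

Let $\tilde U$ be continuous, equal to $U$ on $[a,b]$, and constant on each side of this
interval. By Plancherel's theorem,
\[
\frac1\pi\int_\R\frac{\Im m(\alpha+\mathrm i\xi)}\xi\,|\widehat{\tilde U'}|^2\dd\xi
=\int_\R\tilde U'(\mathcal K-B)\tilde U
=\Bigl[\frac{U^3}3-\frac{BU^2}2\Bigr]_a^b+\int_a^bU'\,\mathcal K(\tilde U-U).
\]
The right-hand side is bounded independently of $a$ and $b$. By Lemma~\ref{lem:mellin},
$\chi*U'\in L^2(\R)$ whenever $\hat\chi\in C_c^\infty(\R\setminus\{0\})$. Being uniformly
continuous, $\chi*U'$ tends to zero at $\pm\infty$.

So every limit of translates of $U$ at $\pm\infty$ has spectrum in $\{0\}$. It is therefore a
positive constant, and the equation forces this constant to be $B$. Hence $U(\pm\infty)=B$, and
the right-hand side above tends to zero as $a\to-\infty$ and $b\to\infty$. It follows that
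$\chi*U'=0$ for all such $\chi$, so $U\equiv B$.
\end{proof}

We also record an elementary inequality. On a left neighbourhood of $1$ we have $f''\asymp-1$,
and $\log f'$ is concave because $f'f'''<(f'')^2$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
f[a,b]:=\int_0^1f'(\theta a+(1-\theta)b)\dd\theta\ge\sqrt{f'(a)f'(b)}
\qquad\text{for $a,b\le1$ close to $1$.}
\end{equation}

\section{Nodal analysis and uniqueness}\label{sec:unique}

In this section and in Section~\ref{sec:abs} we stretch each profile to the half-period
$\ell=\pi\lambda^{1/\alpha}$, so that $f(v)-f(v(0))=L_0v$. The function $\Psi=f(v(0))+\E v$ has
trace $f(v)$ and flux $v$. By \eqref{eq:der}, $\Psi_x<0$ for $0<x<\ell$. Moreover $\Psi_x=0$ for
$x\in\{0,\ell\}$ and $y>0$.

Let $v_1\ne v_2$ be profiles with $v_1(0)=v_2(0)$ and $\ell_1\le\ell_2$. Put
\[
d=v_1-v_2,\qquad q=f[v_1,v_2],\qquad X=\Psi_1-\Psi_2=\E d,\qquad S=[0,\ell_1]\times[0,\infty).
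\]
Then $X(\cdot,0)=qd$. For $y>0$ we have $X_x=0$ on the left side of $S$ and $X_x\ge0$ on the
right side. A \emph{nodal domain} is a connected component of $\{X\ne0\}$ in $S$. It is
relatively open, so it may contain points of the sides and of the bottom.

\begin{lemma}\label{lem:nodal}
\textup{i)} Every bounded nodal domain meets the left or the right side.

\textup{ii)} Suppose that a nodal domain misses the bottom, and that it is negative or misses
the right side. Then $\bar v_1\ne\bar v_2$, the domain has the sign of $\bar v_2-\bar v_1$, and
it contains all points of $S$ with large $y$.
\end{lemma}

\begin{proof}
i) Suppose that a bounded nodal domain $\Omega$ misses both sides. We assume $\Psi_1>\Psi_2$ on
$\Omega$; otherwise interchange the indices. Let $(x,y)\in\Omega$, and let $(a,b)\times\{y\}$ be
the maximal horizontal segment in $\Omega$ through this point. Since
$\Psi_1(b,y)=\Psi_2(b,y)<\Psi_2(x,y)$, there is a unique $\tau\in(0,b-x)$ with
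$\Psi_1(x+\tau,y)=\Psi_2(x,y)$.

By strict monotonicity, $\tau$ is continuous on $\overline\Omega$ when extended by zero. So it
attains a maximum $\tau_*>0$ in $\Omega$. The harmonic function
$\Psi_2-\Psi_1(\cdot+\tau_*,\cdot)$ vanishes at the maximum point and is nonnegative nearby. If
the point is on the bottom, the flux vanishes there too, since $f$ is injective on $I$. By the
strong maximum principle or Lemma~\ref{lem:hopf}\,i), and by analyticity, the function vanishes
identically. At the left end of the segment through the maximum point this gives
$\Psi_1(a+\tau_*,y)=\Psi_1(a,y)$, which is false.

ii) The function $|X|-\epsilon y^\alpha$ is harmonic in the domain, and its outward derivative
on the sides is nonpositive. It is not a positive constant, by analyticity and $X(0,0)=0$. By
the maximum principle and Hopf's lemma it has no positive maximum in the domain. Letting
$\epsilon\to0$ shows that $X$ cannot be bounded there. Now use \eqref{eq:far}.
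\end{proof}

\begin{proposition}\label{prop:barrier}
No nodal domain of $X$ meets both the left side and the bottom.
\end{proposition}

\begin{proof}
A \emph{barrier} for a function $Y=\E e$ is a simple arc on which $Y\ne0$ and which runs through
the interior of $S$ from a point $(0,y_0)$ to a point $(x_0,0)$ with $x_0<\ell_1$. It cuts off a
bounded part of $S$ containing the origin, which we say it \emph{encloses}. We must show that
$X$ has no barrier.

\emph{Step 1: barriers accumulate at the origin.} Let $e$ be even and bounded. Assume that, near
$0$, $e$ is continuous and vanishes wherever $L_0e$ does. Suppose that $Y=\E e$ has a barrier
$\Gamma_1$ such that
\begin{equation}\label{eq:left}
\text{every nodal domain of $Y$ enclosed by $\Gamma_1$ meets the left side.}
\end{equation}
We claim that every neighbourhood of the origin contains a nodal domain with a barrier.

Since $Y(0,0)=e(0)=0$, Lemma~\ref{lem:hopf}\,i) shows that $Y$ takes both signs arbitrarily near
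the origin. So $\Gamma_1$ encloses a nodal domain $\Omega_2$ of the opposite sign. This domain
meets the left side by \eqref{eq:left}, and it meets the bottom by the maximum principle after
even reflection. It therefore contains a barrier $\Gamma_2$. Iterating, we find distinct nodal
domains $\Omega_j\supset\Gamma_j$, each enclosed by the preceding barriers.

By Lemma~\ref{lem:hopf}\,ii) there are arbitrarily small $\rho$ with $Y(\rho,0)\ne0$. By
analyticity and the same lemma, $Y$ has finitely many zeros on the quarter circle of radius
$\rho$ and on $\{0\}\times[\rho,y_0]$. Only finitely many $\Omega_j$ can meet these two sets, and
the others lie inside the circle. This proves the claim.

\emph{Step 2: bounded potentials.} The situation of Step~1 is impossible if $|e|\le C|L_0e|$ near
$0$. Indeed, let $Z=1-Ay^\alpha$ with $\kappa A>C$, and take a nodal domain so close to the origin
that $Z>\frac12$ on it. We may assume $Y>0$ there. Then $Y/Z$ attains a maximum $M>0$ in the
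domain. If this happens where $y>0$, then $Y\equiv MZ$, which fails at the origin. If it happens
on the bottom, then $0\ge\N(MZ-Y)\ge M\kappa A-CM>0$.

The function $X$ satisfies \eqref{eq:left} by Lemma~\ref{lem:nodal}\,i). So the proposition is
proved when $f'(v_1(0))>0$.

\emph{Step 3: regularisation at a cusp.} Let $v_1(0)=1$ and suppose that $X$ has a barrier. Put
$w_i=-v_i'$ and $q_i=f'(v_i)$. By Proposition~\ref{prop:cusp} and \eqref{eq:jensen} there is
$r\in(0,\ell_1)$ such that
\begin{equation}\label{eq:q}
q'\asymp w_1+w_2\asymp x^{\alpha-1},\qquad|d'|\lesssim q',\qquad q\ge\sqrt{q_1q_2}
\qquad\text{on }(0,r].
\end{equation}
By Step~1 we may take the barrier in $[0,r)^2$.

Extend $e\in W^{1,1}(0,r)$ evenly, and by zero outside $[-r,r]$. Then
\[
(L_0e)'(x)=\gamma\int_{(0,r]}\bigl(|x-z|^{\alpha-1}-(x+z)^{\alpha-1}\bigr)\dd e(z).
\]
The kernel is a continuous function of $z\in[0,r]$ with values in $L^1(0,r)$, and it vanishes at
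$z=0$. Hence $L_0$ is compact on $W^{1,1}(0,r)$. Moreover,
\begin{equation}\label{eq:ham}
\int_0^re\,(L_0e)'\dd x\le0 .
\end{equation}
For $e\in C_c^\infty(0,r)$ the convolution part contributes zero. The rest equals
$-\gamma(1-\alpha)\iint(x+z)^{\alpha-2}e(x)e(z)\dd x\dd z$, which is nonpositive because
$(x+z)^{\alpha-2}$ is a positive superposition of the kernels $\mathrm e^{-sx}\mathrm e^{-sz}$. A
general $e$ is a pointwise limit of such functions with uniformly bounded variation. Along this
sequence $(L_0e)'$ converges in $L^1$, by the continuity of the kernel. This proves
\eqref{eq:ham}.

Let $\epsilon>0$ and suppose that $(q+\epsilon)e=L_0e+g$ in $W^{1,1}(0,r)$ with $g(0)=0$. Then
$e(0)=0$. Differentiating, multiplying by $e$ and using \eqref{eq:ham}, we get
\[
\tfrac12(q(r)+\epsilon)e(r)^2+\tfrac12\int_0^rq'e^2\le\int_0^reg' .
\]
So $q+\epsilon-L_0$ is injective, and it is invertible by the Fredholm alternative. Take
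$g=-\epsilon d$. Then \eqref{eq:q} gives $\int q'e^2\lesssim\epsilon^2$, and thus
$\int_0^rz^{\alpha-1}|e|\dd z\lesssim\epsilon$. The function $Y=\E(d+e)$ satisfies
\begin{equation}\label{eq:Y}
(q+\epsilon)\N Y=Y(\cdot,0)\qquad\text{on }[0,r).
\end{equation}

For small $\epsilon$, $Y$ also has a barrier in $[0,r)^2$. To see this, arrange that the barrier
of $X$ ends in a vertical segment whose position $x_0$ can be varied in a small interval. Choose
$x_0$ so that $\int_0^r|x_0-z|^{\alpha-1}|e|\dd z$ is at most its average over that interval,
which is $O(\epsilon)$. Then $Y-X=\E e=O(\epsilon)$ on the whole barrier.

\emph{Step 4: $Y$ satisfies \eqref{eq:left}.} On $(0,r)\times[0,\infty)$ let
$Z=(\Psi_{1,x}\Psi_{2,x})^{1/2}+\eta$, where $\eta=\frac\epsilon2\inf_{(0,r)}\sqrt{w_1w_2}>0$. A
geometric mean of positive harmonic functions is superharmonic, so $Z$ is superharmonic. On the
bottom, $-\Psi_{i,x}$ has trace $q_iw_i$ and flux $w_i$. Hence, by \eqref{eq:q},
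\[
\N Z=\frac{q_1+q_2}{2\sqrt{q_1q_2}}\sqrt{w_1w_2}\ge\sqrt{w_1w_2}
\qquad\text{and}\qquad(q+\epsilon)\N Z>Z(\cdot,0).
\]
Suppose that an enclosed nodal domain of $Y$ misses the left side. Since $Z\ge\eta$, the quotient
$|Y|/Z$ attains a maximum $M>0$ in that domain. If this happens where $y>0$, then $|Y|=MZ\ge M\eta$
throughout the domain, which is impossible. If it happens on the bottom, then $\N(MZ-|Y|)\le0$,
contrary to \eqref{eq:Y} and the last display.

So \eqref{eq:left} holds for $Y$. In view of \eqref{eq:Y}, this contradicts Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profiles}]
By Lemmas~\ref{lem:reg} and~\ref{lem:exist} only uniqueness is needed. We first show that, for
every pair $v_1,v_2$ as above,
\begin{enumerate}
\item[(a)] if $\bar v_1\le\bar v_2$, then $X\ge0$ on the left side;
\item[(b)] $X$ is positive somewhere on the right side.
\end{enumerate}
A negative domain meeting the left side misses the bottom by Proposition~\ref{prop:barrier}. So
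(a) follows from Lemma~\ref{lem:nodal}\,ii).

For (b), we claim that some positive domain meets a side. If $\bar v_1\le\bar v_2$, this follows
from (a) and Lemma~\ref{lem:hopf}\,ii). If $\bar v_1>\bar v_2$, positive domains exist by
Lemma~\ref{lem:hopf}\,i) and are bounded by \eqref{eq:far}, so Lemma~\ref{lem:nodal}\,i) applies.
A positive domain that meets the left side misses the bottom, and then it meets the right side by
Lemma~\ref{lem:nodal}\,ii). This proves (b).

Now suppose that the troughs of $v_1$ and $v_2$ agree as well. The functions
$\check v_i=-v_i(\ell_i-\cdot)$ are profiles with a common crest for the nonlinearity
$-f(-\,\cdot)$. Statements (a) and (b) hold for them too. In case (sgn) the nonlinearity is
unchanged. In case (abs) its derivative at the new crest is positive, and only Steps~3 and~4 used
the particular form of $f$. The corresponding difference $\check X$ satisfies
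\[
X(x,y)+\check X(\ell_1-x,y)=\Psi_2(x+\ell_2-\ell_1,y)-\Psi_2(x,y)\le0\qquad\text{in }S .
\]
Reflection reverses the order of the means. By (a), one of $X$ and $\check X$ is therefore
nonnegative on the left side. The other is then nonpositive on the right side, contradicting (b).
\end{proof}

\section{Global analysis of the zero-mean condition}\label{sec:global}

\subsection{Uniqueness in case (abs)}\label{sec:abs}

Here $f'$ is strictly decreasing.

\begin{proposition}\label{prop:order}
Let $v_1,v_2$ be stretched profiles with the same crest $h\le1$ and troughs $t_1>t_2$. Then
$\ell_1\le\ell_2$ and $v_1\ge v_2$ on $[0,\ell_1]$. Consequently $\bar v_1>\bar v_2$.
\end{proposition}

\begin{proof}
Call the pair \emph{ordered} if the first conclusion holds. An ordered pair satisfies
$\bar v_1\ge\ell_1^{-1}\int_0^{\ell_1}v_2\ge\bar v_2$, and equality throughout would force
$v_1=v_2$. Being ordered is a closed condition by Theorem~\ref{thm:profiles}. So we may fix
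$h<1$, and it suffices to show that the ordered pairs form a nonempty open subset of the connected
set $\{t_2<t_1<h\}$.

\emph{Step 1: an ordered pair has $\ell_1<\ell_2$ and $v_1>v_2$ on $(0,\ell_1)$.} If
$\ell_1=\ell_2$, then \eqref{eq:w} and the symmetry of $k$ give
$\int_0^{\ell_1}(f'(v_1)-f'(v_2))v_1'v_2'=0$. This forces $v_1=v_2$, which is excluded.

By Lemma~\ref{lem:hopf}\,ii) there are arbitrarily small $a>0$ with $X(a,0)>0$. The nodal domain of
$(a,0)$ is bounded by \eqref{eq:far} and misses the left side by Proposition~\ref{prop:barrier}.
By Lemma~\ref{lem:nodal}\,i) it contains an arc through the interior of $S$ from $(a,0)$ to a point
of the right side with $y>0$. A negative domain beneath this arc would be bounded and would miss
the bottom, contrary to Lemma~\ref{lem:nodal}\,ii). So $X\ge0$ beneath the arc, and
Lemma~\ref{lem:hopf}\,i) gives $X(x,0)>0$ for $a<x<\ell_1$.

\emph{Step 2: a criterion.} Consider a sequence of pairs with $\ell_1\le\ell_2$, $\ell_i\asymp1$,
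bounded troughs, and $\bar v_1-\bar v_2\gtrsim1$. Suppose that the measure of
$E=\{x\in[0,\ell_1]:v_1<v_2\}$ tends to zero. We claim that $E$ is eventually empty.

By \eqref{eq:far} there is a fixed $y_0$ with $X<0$ for $y\ge y_0$. A negative domain meeting the
bottom misses the left side, so it lies in $y<y_0$. Extend $E$ evenly and $2\ell_1$-periodically
to an open subset of $\R$, and let $Z=1+3\,\E\mathbf 1_E/f'(h)$. Eventually $\frac12\le Z\le2$ for
$y\le y_0$. Then $-X/Z$ attains a maximum $M>0$ in the domain.

The function $MZ+X$ is harmonic and nonzero at the origin, and $(MZ+X)_x\ge0$ on the right side.
By the strong maximum principle and Hopf's lemma, the maximum point lies on the bottom. There
$|d|\le|X|/f'(h)\le2M/f'(h)$, so
\[
0\ge\N(MZ+X)=3M/f'(h)+d>0 .
\]
This contradiction proves the claim.

\emph{Step 3.} By Step~1, the criterion applies to any sequence converging to an ordered pair.
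So the set of ordered pairs is open. Next fix $t_2$ and let $t_1\nearrow h$. Then $v_1\to h$
uniformly, and \eqref{eq:w} gives $\lambda_1\to f'(h)<\lambda_2$. The criterion applies again, so
the set is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{i)}]
Fix $h\in(0,1]$ and return to period $2\pi$. The mean is continuous and strictly increasing in $t$,
and it is positive for $t\ge0$. Suppose that $\bar v\ge0$ and $t\le-1$. Then
$\|v\|_{L^1}\le4\pi$ and $\|v\|_\infty=|t|$. Splitting $K$ at $|x|=1/|t|$ gives
$\|Lv\|_\infty\lesssim|t|^{1-\alpha}$. Since $\lambda\le f'(t)\lesssim|t|^{p-1}$, we obtain
\[
|t|^p/p\le f(h)-f(t)\lesssim|t|^{p-\alpha}.
\]
So $|t|$ is bounded, independently of $h$. Hence the mean vanishes for exactly one $t$. Continuity
in $h$ follows from this bound, compactness and uniqueness.
\end{proof}

\subsection{Symmetry breaking in case (sgn)}

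Now $f$ is odd, and all profiles have period $2\pi$. With $v$, also $\check v=-v(\pi-\cdot)$ is a
profile. If $t=-h$, then $v=\check v$ by Theorem~\ref{thm:profiles}, so $v$ is antisymmetric and
has zero mean. This proves Theorem~\ref{thm:main}\,ii).

For $t\in[-1,1)$ let $(v^t,\lambda^t)$ be the profile with crest $1$ and trough $t$. We often omit
the superscript. Let
\[
\mathcal T=\{t\in(-1,1):v^t\text{ has zero mean}\}\subset(-1,0).
\]
The functions $d=v-\check v$ and $q=f[v,\check v]$ are even and $\pi$-periodic, and
\begin{equation}\label{eq:d}
qd=\lambda Ld+\text{const},\qquad d(0)=1+t,\qquad\bar d=2\bar v .
\end{equation}
For $t>-1$ the function $q$ is continuous and strictly positive. For $t=-1$ it equals $f'(v)$.

\begin{lemma}\label{lem:cauchy}
Let $t>-1$ be sufficiently close to $-1$. If $e$ is continuous, even and $\pi$-periodic, and
$qe=\lambda L_0e$, then $e=0$.
\end{lemma}

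\begin{proof}
By \eqref{eq:L0}, a bound $|e|\lesssim|x|^\beta$ with $0\le\beta\le1$ improves to
$|e|\lesssim|x|^{\beta+\alpha}$. Hence $g=e/\sin x$ is bounded. Write
$g=\sum_{j\ge0}A_j\sin(2j+1)x$ and $S_j=A_0+\dots+A_j$, with $S_{-1}=0$. Put
\[
\mathcal D(g)=\int_0^\pi g\Bigl(Lg-\frac{L_0(g\sin x)}{\sin x}\Bigr)\dd x .
\]
For $j\ge1$ we have $\omega_j:=j^{-\alpha}=\int_0^1\rho^j\dd\nu$, where
$\dd\nu=\Gamma(\alpha)^{-1}|\log\rho|^{\alpha-1}\dd\rho/\rho$. Set $\omega_0=0$. The identity
$1-\cos2jx=2\sin x\sum_{i<j}\sin(2i+1)x$ gives
\[
\frac{L_0(\sin x\sin(2j+1)x)}{\sin x}
=\omega_{2j+2}\sum_{i\le j}\sin(2i+1)x-\omega_{2j}\sum_{i<j}\sin(2i+1)x .
\]
This matrix is the sum of a bounded diagonal matrix and a Hilbert--Schmidt matrix, so $\mathcal D$
is continuous on $L^2$. For finite sums,
\begin{align*}
\mathcal D(g)&=\frac\pi2\sum_{j\ge0}
A_j\bigl(\omega_{2j+1}A_j-\omega_{2j+2}S_j+\omega_{2j}S_{j-1}\bigr)\\
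&=\frac\pi2\int_0^1(1-\rho)\sum_{j\ge0}\rho^{2j}(S_j-S_{j-1})(\rho S_j+S_{j-1})\dd\nu\\
&=\frac\pi4\int_0^1(1-\rho)^2\sum_{j\ge0}\rho^{2j-1}(\rho S_j+S_{j-1})^2\dd\nu .
\end{align*}
Keeping the term $j=0$ and passing to the limit, we obtain
\begin{equation}\label{eq:D}
\mathcal D(g)\gtrsim\Bigl(\int_0^\pi g\sin x\dd x\Bigr)^2 .
\end{equation}

Let $\tilde w=\sqrt{v'\check v'}$ and $\tilde q=\sqrt{f'(v)f'(\check v)}$. By \eqref{eq:w} and the
Cauchy--Schwarz inequality, $\lambda\int k(\cdot,z)\tilde w(z)\dd z\le\tilde q\tilde w$. With all
integrals over $(0,\pi)$, this and \eqref{eq:k} give
\begin{align*}
\int\tilde qg^2-\lambda\int gLg
&\ge\frac\lambda2\iint k(x,z)\tilde w(x)\tilde w(z)
\Bigl(\frac{g(x)}{\tilde w(x)}-\frac{g(z)}{\tilde w(z)}\Bigr)^2\dd x\dd z\\
&\ge\lambda\theta\Bigl[\int\tilde w\sin x\int\frac{g^2\sin x}{\tilde w}
-\Bigl(\int g\sin x\Bigr)^2\Bigr]
\end{align*}
for every sufficiently small $\theta>0$. By the equation for $e$, adding $\lambda\mathcal D(g)$ to
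the left-hand side yields $\int(\tilde q-q)g^2$. So \eqref{eq:D} implies
\[
\int(\tilde q-q)g^2\gtrsim\int\tilde w\sin x\int\frac{g^2\sin x}{\tilde w},
\]
uniformly for $t$ near $-1$.

By \eqref{eq:jensen} and symmetry, $\tilde q\le q$ outside a fixed compact interval
$J\subset(0,\pi)$. On $J$ we have $\tilde w\asymp1$ uniformly, by Lemma~\ref{lem:reg} and the
interior estimates. Moreover $\tilde q-q\to0$ uniformly as $t\to-1$, because $v$ and $\check v$ have
the same limit. The left-hand side is therefore at most $o(1)\int_Jg^2$, and $g=0$ for $t$ close
to $-1$.
\end{proof}

\begin{proposition}\label{prop:infinite}
The set $\mathcal T$ accumulates at $-1$.
\end{proposition}

\begin{proof}
For even $\pi$-periodic $e\in L^2$ let $Q_t(e)=\int_0^{\pi/2}(qe^2-\lambda eLe)\dd x$, and let $H$
be the subspace of functions with zero mean. The form is norm-continuous in $t\in[-1,1)$. For
$t>-1$ it is a compact perturbation of a coercive form, so its Morse index on $H$ is finite.

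We show that $Q_{-1}$ has infinite index. Let $e_\rho=x^{-(1+\alpha)/2}$ on $(\rho^2,\rho)$ and
$e_\rho=0$ on the rest of $(0,\frac\pi2)$. As $\rho\to0$, Proposition~\ref{prop:cusp} gives
\[
\int_0^{\pi/2}qe_\rho^2=(\lambda\gamma B+o(1))|\log\rho|.
\]
The smooth part of $K$ contributes $O(\|e_\rho\|_{L^1}^2)=o(1)$ to the other term. Discarding the
positive kernel $(x+z)^{\alpha-1}$, we find
\[
\liminf_{\rho\to0}\frac1{\gamma|\log\rho|}\int_0^{\pi/2}e_\rho Le_\rho
\ge\int_0^\infty|1-s|^{\alpha-1}s^{-\frac{1+\alpha}2}\dd s
=2\mathrm B\bigl(\alpha,\tfrac{1-\alpha}2\bigr)>2\mathrm B(\alpha,\alpha+1)=B .
\]
So $Q_{-1}(e_\rho)\to-\infty$. Since $\|e_\rho\|_{L^1}\to0$, the pairing of $e_\rho$ with any fixed
bounded function under $Q_{-1}$ tends to zero. Choosing $\rho_1\gg\rho_2\gg\dots$ gives negative
subspaces of every dimension, and intersecting with $H$ costs at most one dimension.

It follows that the index of $Q_t$ on $H$ tends to infinity as $t\searrow-1$. The index is locally
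constant where the form is nondegenerate. So there are $t>-1$ arbitrarily close to $-1$ for which
some $e\in H\setminus\{0\}$ solves $qe=\lambda Le+\text{const}$. Repeated use of Young's inequality
shows that $e$ is bounded, and hence continuous.

By \eqref{eq:d}, the function $e-e(0)d/d(0)$ solves the same equation and vanishes at $0$. It is
zero by Lemma~\ref{lem:cauchy}. So $d$ is a multiple of $e$, and $2\bar v=\bar d=0$.
\end{proof}

\subsection{Discreteness in case (sgn)}

We use two classical results. By Krein's theorem \cite{Krein}, the identity minus a Wiener--Hopf
operator with integrable kernel is invertible on $L^\infty$ of a half-line if its symbol has no
zeros and has winding number zero. By the curve selection lemma \cite{Loj}, every non-isolated point
of a real-analytic set lies on a nonconstant analytic curve in that set.

\begin{proposition}\label{prop:discrete}
The set $\mathcal T$ has no accumulation point in $(-1,1)$.
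\end{proposition}

\begin{proof}
The accumulation points form a closed proper subset of $(-1,1)$ and belong to $\mathcal T$. So it
suffices to show that $\mathcal T$ contains a neighbourhood of any such point $t_0$. Let
$(v,\lambda_0)$ be the profile at $t_0$, let $u=1-v$, and let $x_0\in(0,\pi)$ be the zero of $v$,
which is simple.

\emph{Step 1: an analytic equation.} Since $f$ need not be analytic at $0$, we keep the zero fixed
by the change of variables $\Xi(x)=x+a\sin x$. We look for profiles of the form
\[
V\circ\Xi^{-1},\qquad V=v(1+u\phi),\qquad\text{so that}\quad1-V=u(1-v\phi),
\]
with $a$ and $\phi\in L^\infty(0,\pi)$ small. All functions are extended evenly and periodically.

For $j=1,2$ let $\mathcal B_j$ be the space of functions $D=u^j(C+v\phi)$, where $C$ is a constant,
with norm $|C|+\|\phi\|_\infty$. Equivalently, $|D|\lesssim x^{j\alpha}$ and
$|D-C|\lesssim|x-x_0|$ on $(0,\pi)$. Put $L^aD=(L_0(D\circ\Xi^{-1}))\circ\Xi$ and
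\[
\mathcal F(\phi,a,\lambda)=\Bigl(f(1)-f(V)-\lambda L^a(1-V),\ \int_0^\pi V\Xi'\dd x\Bigr)
\in\mathcal B_2\times\R .
\]

This map is analytic near $(0,0,\lambda_0)$. First, $f(V)=V-n(v)(1+u\phi)^p/p$ is pointwise
holomorphic for small complex $\phi$, and $f(1)-f(V)$ stays bounded in $\mathcal B_2$. Second, the
kernel $\Lambda(x,z)$ of $L^a$ on $(0,\infty)$ extends holomorphically to $|a|<\frac14$ through
\[
|\Xi(x)-\Xi(z)|^{\alpha-1}=|x-z|^{\alpha-1}\Bigl(1+a\,\frac{\sin x-\sin z}{x-z}\Bigr)^{\alpha-1},
\]
and similarly for the other two terms. It is $O(|x-z|^{\alpha-1}+z^{\alpha-1})$ for $z\le4x$ and
$O(x^2z^{\alpha-3})$ for $z\ge4x$, and $\partial_x\Lambda=O(|x-z|^{\alpha-2})$. Also $L^a1=0$. For
$D\in\mathcal B_1$ these bounds give $|L^aD|\lesssim x^{2\alpha}$ and
\[
|L^aD(x)-L^aD(x_0)|\lesssim\int_0^\infty|\Lambda(x,z)-\Lambda(x_0,z)|\min\{1,|z-x_0|\}\dd z
\lesssim|x-x_0| .
\]
So $L^a\colon\mathcal B_1\to\mathcal B_2$ is uniformly bounded, and hence holomorphic in $a$.

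\emph{Step 2: the derivative is Fredholm.} Write $L_0(uv\phi)=u^2(C_\phi+v\,T\phi)$. The function
$f'(v)/u$ is continuous and positive on $[0,\pi]$. Up to this factor and finite-dimensional terms,
the derivative of $\mathcal F$ at $(0,0,\lambda_0)$ is
\[
1-\frac{\lambda_0u}{f'(v)}\,T\qquad\text{on }L^\infty(0,\pi).
\]
The kernel of $T$ is a continuous function of $x\in(0,\pi]$ with values in $L^1(0,\pi)$. This
includes $x=x_0$, where the factor $v(z)$ makes $\partial_x\Lambda(x_0,z)$ integrable. Let
\[
\mathcal W\phi(x)=\int_0^{\pi/x}\Phi(s)s^\alpha\phi(sx)\dd s .
\]
By \eqref{eq:L0}, Proposition~\ref{prop:cusp} and dominated convergence, the kernel of
$\frac{\lambda_0u}{f'(v)}T-B^{-1}\mathcal W$ has a limit in $L^1$ as $x\to0$, which comes from
$C_\phi$. By the Arzel\`a--Ascoli theorem this difference is compact.

In the variable $\log x$, the operator $1-B^{-1}\mathcal W$ is of Wiener--Hopf type, with symbol
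$1-m(\alpha+\mathrm i\xi)/B$. By Lemma~\ref{lem:mellin} the symbol avoids $(-\infty,0]$, so the
operator is invertible. The derivative of $\mathcal F$ is therefore Fredholm. By Lyapunov--Schmidt
reduction, the real zeros of $\mathcal F$ near $(0,0,\lambda_0)$ form an analytic subset
$\mathcal V$ of a finite-dimensional analytic manifold.

\emph{Step 3: $\mathcal V$ describes the nearby waves.} For $t\in\mathcal T$ close to $t_0$, define
$a$ by $v^t(\Xi(x_0))=0$ and $\phi$ by $V=v^t\circ\Xi$. Then $\mathcal F(\phi,a,\lambda^t)=0$. As
$t\to t_0$ we have $a\to0$ and $\|\phi\|_\infty\to0$. For $\phi$, use the uniform limit in
Proposition~\ref{prop:cusp} near $0$, and the convergence $v^t\to v$ in $C^1$ elsewhere. So
$(0,0,\lambda_0)$ is not isolated in $\mathcal V$.

Conversely, a nearby point of $\mathcal V$ gives a zero-mean solution $\tilde v=V\circ\Xi^{-1}$ of
\eqref{eq:steady} with values in $(-1,1]$. It is continuous because $f(\tilde v)$ is. As the point
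tends to $(0,0,\lambda_0)$, we have $|\tilde v-v|\le o(1)x^\alpha$. The interior estimates, including
\eqref{eq:scaled}, apply uniformly to $\tilde v$. In particular $\tilde v$ is bounded in $C^3$ near
$\pi$, since $-1<t_0<0$. Interpolation gives
\[
|\tilde v'-v'|\le o(1)\,x^{\alpha-1}(\pi-x)\qquad\text{on }(0,\pi).
\]
By Lemma~\ref{lem:reg} and Proposition~\ref{prop:cusp}, $-v'\gtrsim x^{\alpha-1}(\pi-x)$. So
$\tilde v$ is a profile, and its trough belongs to $\mathcal T$.

\emph{Step 4.} Take a nonconstant analytic curve in $\mathcal V$ that passes through
$(0,0,\lambda_0)$ at the parameter $\sigma=0$. Reparametrise so that one local coordinate equals
$\pm\sigma^j$, and replace $\sigma^2$ by $\sigma$ for as long as the curve is even. The resulting
curve still lies in $\mathcal V$, by analyticity, and it is injective near $\sigma=0$.

A profile determines $(\phi,a,\lambda)$, and by Theorem~\ref{thm:profiles} the trough determines
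the profile. So the trough is a continuous injective function of $\sigma$ with values in
$\mathcal T$. Its range contains a neighbourhood of $t_0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:infinite} and~\ref{prop:discrete}, $\mathcal T$ is a strictly decreasing
sequence $t_j\searrow-1$ in $(-1,0)$. By Theorem~\ref{thm:profiles}, the highest waves in case (sgn)
correspond exactly to $t\in\mathcal T\cup\{-1\}$, and the waves for $t_j$ converge to the wave
for $-1$. Their troughs are smooth by Lemma~\ref{lem:reg}. This proves part~iii).

The bound $0<\varphi(0)\le\mu$ follows from the zero mean and Lemma~\ref{lem:reg}. The $C^\alpha$
regularity and the limit at the crest follow from Lemma~\ref{lem:reg} and
Proposition~\ref{prop:cusp}, with antisymmetry covering the trough of $\varphi_*$.
\end{proof}

\section{Conclusion}

In the class of waves introduced in \cite{HX}, and for all $\alpha\in(0,1)$ and $p>1$, the
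nonlinearity $|u|^p$ has one highest wave. The nonlinearity $u|u|^{p-1}$ has a sequence of singly
cusped highest waves together with their doubly cusped limit. We have not treated waves with several
crests per period, and the question of convexity raised in \cite{HX} is not addressed here.

\end{document}
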